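# Roman Graded Sequences by Division

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Loeb's theorem that six definitions of a sequence of binomial type agree in the Iterated Logarithmic Algebra. The logarithmic series of a fixed nonzero order form a one-dimensional vector space over the field of Artinian operators, so the delta operator of a sequence can be obtained by dividing one term by the next. For integer exponents we prove the theorem as stated. For real exponents we prove every implication except those starting from the binomial identity. We show that these are false, and we correct that condition. The Transfer, Recurrence and Lagrange Inversion Formulas follow in a few lines.

**Les suites graduées de Roman par division.** Nous redémontrons le théorème de Loeb sur les suites logarithmiques de type binomial en obtenant l'opérateur delta comme quotient de deux termes consécutifs. Un contre-exemple montre que l'une des six conditions doit être renforcée lorsque les exposants sont réels.

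## 1 Introduction

The Umbral Calculus of Rota and his collaborators [10, 11] rests on the correspondence between delta operators and polynomial sequences of binomial type. Loeb and Rota [7] extended it to series in $x$ and $\log x$ (see also [4]). Loeb [5] went on to iterated logarithms and real exponents. His central theorem, which closes the chapter "Roman Graded Sequences" of [5], asserts that six descriptions of these sequences are equivalent.

The proof in [5] consists of five separate equivalences. It reconstructs a delta operator three times: from the Roman identity, from the coefficients, and from the binomial identity. Each time, operators are defined by duality or by their action on a basis, and must then be recognized as the powers of one series in the derivative. The streamlined accounts of the polynomial case [2, 8] also define the operator on a basis and then prove it shift-invariant.

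With logarithms, a single division does this work. The terms of a sequence can be regarded as elements $P_a$ of a field, and the delta operator is
$$f=P_{-1}/P_0 .$$
This is a series in the derivative by construction. The binomial identity, used once at $a=0$, shows that it lowers every term. The theorem then becomes one cycle of short implications (§3.4). The cycle needs no Taylor formula, no verification of shift-invariance, and no recursive construction of associated sequences.

One part of the published statement cannot be proved. **For real exponents, the binomial identity does not imply the other five conditions** (§5.2C). We therefore use a condition 5′ which is the binomial identity when the exponents are integers, and which restores the equivalence when they are real.

Several ingredients are known. Formula (2.2) below appears in [8], and (3.3) is proved for associated sequences in [5]. The map $\Phi$ is the adjoint of the transfer operator of [10] and [5]. Reading umbral identities as identities among powers of a Laurent series is the method of Jabotinsky [3], Roman [9], and Barnabei, Brini and Nicoletti [1]. The passage from rational to real powers follows the idea of [6], and the residue calculation in §4 is classical. What we add is the division argument, the convergence lemma 3.4C, which settles a point not discussed in [5], and the counterexample.

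### 1.1 Discrete and Continuous

Exponents range over a group $G$, which is $\mathbf Z$ in the *discrete* theory and $\mathbf R$ in the *continuous* theory. As in [5], the letters **D** and **C** mark material that concerns only one of the two.

The discrete proof quotes no theorem. The continuous proof quotes two textbook facts:

- If a compact interval is a countable union of closed sets, then one of them contains an open interval (Baire).
- Every continuous homomorphism $\mathbf R\to\mathbf C^\times$ has the form $c\mapsto e^{\gamma c}$ with $\gamma\in\mathbf C$.

## 2 $D$-Invariant Operators

### 2.1 Artinian Series

Let $\mathcal A$ be the algebra of series $g=\sum_{a\in G}c_aD^a$, with complex coefficients, having finitely many nonzero terms below any given exponent. The *degree* of $g$ is its least exponent, with $\deg 0=+\infty$. We write $[D^a]g=c_a$ and $\langle g\rangle=c_0$.

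A sum of series is *convergent* if only finitely many summands have degree below any given bound. Such sums can be rearranged and multiplied term by term. An identity containing a sum of series includes the assertion that the sum converges. An identity containing a sum of numbers includes the assertion that only finitely many terms are nonzero.

The geometric series shows that $\mathcal A$ is a field. For $\deg u\ge0$, put $e^u=e^{\langle u\rangle}\sum_{k\geq 0}(u-\langle u\rangle)^k/k!$. The logarithmic series shows that every series of degree zero is of the form $e^u$, with $u$ unique modulo $2\pi i\mathbf Z$.

A *delta series* is a series $f=De^u$ of degree one. Its powers are
$$f^b=D^be^{bu}\qquad(b\in G).$$

**Continuous.** The choice of $u$ is part of the data of a delta series. It corresponds to the integer $n$ in the notation $f^{b;n}$ of [5], through $2\pi n\le\operatorname{Im}\langle u\rangle<2\pi(n+1)$. The family $(f^b)$ determines both $f$ and $n$.

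### 2.2 Harmonic Logarithms

The *Roman factorial* $\lfloor a\rceil!$ is $(-1)^{a+1}/(-a-1)!$ if $a$ is a negative integer, and $\Gamma(a+1)$ otherwise. It never vanishes. Put
$$\left\lfloor{a\atop b}\right\rceil=\frac{\lfloor a\rceil!}{\lfloor b\rceil!\,\lfloor a-b\rceil!}.$$

The *harmonic logarithms* $\lambda_a^\alpha$ are indexed by a degree $a\in G$ and an order $\alpha$, which is a finitely supported vector over $G$. The space $\mathcal I^\alpha$ consists of the formal sums $\sum_ac_a\lambda_a^\alpha$ with finitely many nonzero terms above any given degree. At order $(0)$ we have $\lambda_a^{(0)}=x^a$, except that $\lambda_a^{(0)}=0$ when $a$ is a negative integer. Powers of the derivative act by
$$D^b\lambda_a^\alpha=\frac{\lfloor a\rceil!}{\lfloor a-b\rceil!}\,\lambda_{a-b}^\alpha,\tag{2.1}$$
where $b$ must be a nonnegative integer if $\alpha=(0)$.

The *augmentation* $\langle p\rangle_\alpha$ is the coefficient of $\lambda_0^\alpha$ in $p$. For $\alpha\ne(0)$, the operator $E_{\beta\alpha}$ sends $\lambda_a^\alpha$ to $\lambda_a^\beta$ and annihilates the other orders. The logarithmic algebra $\mathcal I$ is made up of all the orders, and $\mathcal I^+$ of the nonzero ones.

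The theorem concerns only this structure, so the reader may treat the $\lambda_a^\alpha$ as symbols and (2.1) as a definition. Their realization, in which $\lambda_0^\alpha=(\log x)^{\alpha_1}(\log\log x)^{\alpha_2}\cdots$, plays no part.

For $\alpha\neq(0)$, equation (2.1) gives
$$\lambda_a^\alpha=\lfloor a\rceil!\,D^{-a}\lambda_0^\alpha.\tag{2.2}$$
Thus $P\mapsto P\lambda_0^\alpha$ is a bijection from $\mathcal A$ to $\mathcal I^\alpha$. It turns the action of a series into multiplication, and the augmentation into the constant term.

An *Artinian operator* is a linear operator on $\mathcal I^+$ which respects convergent sums and commutes with all $D^b$ and $E_{\beta\alpha}$. It is a *differential operator* if it extends to $\mathcal I$ so as to commute with the $E_{(0)\alpha}$ as well.

**Proposition 2.1** *(Classification of Operators). The Artinian operators are the elements of $\mathcal A$. The differential operators are the elements of $\mathbf C[[D]]$.*

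*Proof:* Elements of $\mathcal A$ are clearly Artinian operators. Conversely, an Artinian operator $\theta$ commutes with $E_{(1)(1)}$, so $\theta\lambda_0^{(1)}=g\lambda_0^{(1)}$ for some $g\in\mathcal A$. Applying $D^{-a}$ and $E_{\beta(1)}$ and summing gives $\theta=g$.

The map $E_{(0)(1)}:\mathcal I^{(1)}\to\mathcal I^{(0)}$ is onto, with kernel $D\,\mathbf C[[D]]\lambda_0^{(1)}$. So $g$ extends exactly when it preserves this kernel, that is, when $g\in\mathbf C[[D]]$. ∎

## 3 Roman Graded Sequences

### 3.1 Graded Sequences

**Definition 3.1** *(Graded Sequence).* A *graded sequence* is a family
$$p_a^\alpha=\sum_{b\le a}d_{ab}\lambda_b^\alpha\in\mathcal I^\alpha$$
whose coefficients do not depend on $\alpha$ and satisfy $d_{aa}\ne0$. We set $d_{ab}=0$ for $b>a$.

**Continuous.** We also require, for every continuous function $\varphi$ with compact support in $(0,\infty)$, that
$$a\mapsto\sum_b d_{ab}\,\varphi(b)\quad\text{is continuous for }a>0.\tag{3.1}$$
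This follows from the continuity axiom of [5], which makes $a\mapsto p_a^{(0)}$ continuous for $a>0$ in the topology of [6]. That topology is the finest in which $c_nx^{b_n}$ converges when $c_n$ and $b_n$ do, tends to zero when $b_n\to-\infty$, and finite sums of such sequences converge. The functional $\sum c_bx^b\mapsto\sum c_b\varphi(b)$ respects all these limits. Hence our definition includes every graded sequence of [5].

The *symbols* of a graded sequence are the series $P_a\in\mathcal A$ defined by $p_a^\alpha=\lfloor a\rceil!\,P_a\lambda_0^\alpha$ for $\alpha\ne(0)$. They satisfy
$$\deg P_a=-a,\qquad \langle g\,p_a^\alpha\rangle_\alpha=\lfloor a\rceil!\,\langle gP_a\rangle,\qquad \langle D^bP_a\rangle=\frac{\lfloor b\rceil!}{\lfloor a\rceil!}\,d_{ab}.\tag{3.2}$$

### 3.2 The Six Conditions

**Definition 3.2** *(Loeb's Conditions).* Each identity below is required for all values of its free indices.

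1. *Roman.* For all $g,h\in\mathcal A$,
$$\langle gh\,p_a^\alpha\rangle_\alpha=\sum_b\left\lfloor{a\atop b}\right\rceil\langle g\,p_b^\alpha\rangle_\alpha\langle h\,p_{a-b}^\alpha\rangle_\alpha .$$
2. *Associated.* For some delta series $f$, we have $\langle f^bp_a^\alpha\rangle_\alpha=\lfloor a\rceil!\,\delta_{ab}$.
3. *Conjugate.* For some delta series $\tilde f$, we have $p_a^\alpha=\sum_b\langle\tilde f^{\,b}\lambda_a^\alpha\rangle_\alpha\,\lambda_b^\alpha/\lfloor b\rceil!$.
4. *Basic.* We have $\langle p_a^\alpha\rangle_\alpha=\delta_{a0}$ and, for some delta series $f$,
$$f^bp_a^\alpha=\frac{\lfloor a\rceil!}{\lfloor a-b\rceil!}\,p_{a-b}^\alpha .$$
In the discrete theory the case $b=1$ implies the others.
5. *Logarithmic binomial type.* For all $z\in\mathbf C$,
$$e^{zD}p_a^\alpha=\sum_b\left\lfloor{a\atop b}\right\rceil\langle e^{zD}p_b^{(0)}\rangle_{(0)}\,p_{a-b}^\alpha .$$
6. *Coefficient identity.*
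$$\left\lfloor{b+c\atop b}\right\rceil d_{a,b+c}=\sum_s\left\lfloor{a\atop s}\right\rceil d_{sb}\,d_{a-s,c}.$$

At order $(0)$ these identities are meant only for differential operators. They then follow from order $(1)$, because $E_{(0)(1)}$ commutes with such operators and preserves the augmentation. For the same reason, $\langle e^{zD}p_b^{(0)}\rangle_{(0)}=\lfloor b\rceil!\,\langle e^{zD}P_b\rangle$. So all six conditions are statements about the symbols.

Call $g\in\mathcal A$ *expandable* if
$$gP_a=\sum_b\langle gP_b\rangle\,P_{a-b}\qquad\text{for all }a.\tag{3.3}$$
Since $\langle gP_b\rangle=0$ for $b<\deg g$, the expandable series form a vector space closed under convergent sums.

When we substitute (3.2), every factorial cancels and the conditions take the following form.

| | In terms of the symbols |
|---|---|
| 1 | $\langle ghP_a\rangle=\sum_s\langle gP_s\rangle\langle hP_{a-s}\rangle$ for all $g,h$ |
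| 2 | $\langle f^bP_a\rangle=\delta_{ab}$ |
| 3 | $\langle D^bP_a\rangle=[D^a]\tilde f^{\,b}$ |
| 4 | $\langle P_a\rangle=\delta_{a0}$ and $f^bP_a=P_{a-b}$ |
| 5 | every $e^{zD}$ is expandable |
| 6 | the identity in 1 holds for $g=D^b$, $h=D^c$ |

The corrected form of condition 5 is:

> **5′.** The series $D^ce^{zD}$ is expandable for all $z\in\mathbf C$ and all $c\in G$ with $0\le c<1$.

In the discrete theory only $c=0$ occurs, so 5′ is exactly 5.

### 3.3C Consequences of Continuity

Two steps of the main proof are immediate for integer exponents. Lemmas 3.4C and 3.5C supply them for real exponents, and both use the following observation.

**Lemma 3.3C** *There is a bounded open interval $J\subset(0,\infty)$ such that $d_{ab}=0$ whenever $a,b\in J$ are distinct.*

*Proof:* For $k\ge1$, let $X_k$ be the set of $a\in[1,2]$ such that $d_{ab}=0$ for all $b\in(a-1/k,a)$. These sets cover $[1,2]$.

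They are also closed. If $a\in[1,2]\setminus X_k$, then some $\varphi$ with compact support in $(a-1/k,a)$ has $\sum_bd_{ab}\varphi(b)\ne0$. By (3.1), the same $\varphi$ excludes all nearby points from $X_k$.

By Baire's theorem, some $X_k$ contains an open interval. Shrink it to length less than $1/k$. ∎

**Lemma 3.4C** *(Convergence). Under condition 6, the sum in (3.3) converges for every monomial $g$.*

*Proof:* Put $w_s=\langle gP_s\rangle$. The set $T=\{s:w_s\ne0\}$ is bounded below, and we must show that it has no accumulation point. Otherwise, let $s_0$ be the least one. Write $J=(y-\eta,y+\eta)$ and put $a=s_0+y$. The sum in
$$h=gP_a-\sum_{s\le s_0-\eta}w_sP_{a-s}$$
is finite, so $h\in\mathcal A$. For $c\in J$, condition 6 gives
$$\langle D^ch\rangle=\sum_{s>s_0-\eta}w_s\langle D^cP_{a-s}\rangle=w_{a-c}\,d_{cc}.$$
Indeed, a nonzero term has $c\le a-s<y+\eta$, which forces $a-s=c$ by Lemma 3.3C.

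As $c$ runs over $J$, the number $a-c$ runs over a neighborhood of $s_0$. So $h$ has infinitely many terms with exponents in $-J$, which is impossible. ∎

**Lemma 3.5C** *(Real Powers). If $F_c\in\mathcal A$ and $F_cP_a=P_{a-c}$ for all real $a,c$, then there is a delta series $f$ with $F_c=f^c$ for all $c$.*

*Proof:* **(Rational $c$)** We have $F_{b+c}=F_bF_c$ and $\deg F_c=c$. So the leading coefficient $d_{00}/d_{cc}$ of $F_c$ is a homomorphism $\mathbf R\to\mathbf C^\times$. Taking $\varphi$ supported in $J$ in (3.1) shows that it is continuous on $J$, and hence everywhere. It therefore equals $e^{\gamma c}$ for some $\gamma$.

Put $f=F_1=De^u$, choosing $\langle u\rangle=\gamma$. For rational $c$, the quotient $F_c/f^c$ is a root of unity in the field $\mathcal A$, and hence a constant. Its leading coefficient is $1$, so $F_c=f^c$.

**(Real $c$)** Put $Q_a=P_0f^{-a}$. Expanding $P_0e^{-au}$ gives $Q_a=\sum_sq_s(a)D^{s-a}$. Here each $q_s$ is continuous, and $s$ runs over a fixed set which is finite below every bound. Hence the sequence with symbols $Q_a$ satisfies (3.1).

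Since $Q_a=P_a$ for rational $a$, the sums in (3.1) agree for the two sequences, for every $\varphi$ and every $a>0$. This says that $\deg(P_a-Q_a)\ge0$ for $a>0$. Now for any real $a$ and any integer $N>-a$, the series
$$P_a-Q_a=f^N(P_{a+N}-Q_{a+N})$$
has degree at least $N$. Thus $P_a=Q_a$, and $F_c=P_{-c}/P_0=f^c$. ∎

### 3.4 The Equivalence

**Theorem 3.6** *For any graded sequence, discrete or continuous, conditions 1, 2, 3, 4, 5′ and 6 are equivalent, and they imply 5. The delta series in 2, 3 and 4 are unique, and those in 2 and 4 coincide. In the discrete theory, all six conditions of Definition 3.2 are equivalent.*

*Proof:* **(4 implies 2)** Take constant terms in $f^bP_a=P_{a-b}$.

**(2 implies 1 and 3)** Write $f=De^u$. The substitution $S(\sum c_bD^b)=\sum c_bf^b$ is an algebra endomorphism of $\mathcal A$ which preserves degrees and convergent sums.

It is onto. Choose $\epsilon>0$ with $\deg(u-\langle u\rangle)\ge\epsilon$. Then $S(e^{-b\langle u\rangle}D^b)$ differs from $D^b$ only in degrees $\ge b+\epsilon$. So any $g$ equals $S(g_0)$, for some $g_0$ of the same degree, plus a remainder of degree $\ge\deg g+\epsilon$. Repeating with the remainder gives $g=S(g_0+g_1+\cdots)$.

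Condition 2 gives $\langle S(h)P_a\rangle=[D^a]h$ for every $h$. Hence the inverse of the automorphism $S$ is
$$\Phi(g)=\sum_a\langle gP_a\rangle D^a.\tag{3.4}$$
The coefficient of $D^a$ in $\Phi(gh)=\Phi(g)\Phi(h)$ gives condition 1. Applying $\Phi$ to $D^b=f^be^{-bu}$ gives $\Phi(D^b)=D^be^{-b\Phi(u)}$, which is condition 3 with $\tilde f=De^{-\Phi(u)}$.

**(1 or 3 implies 6)** Condition 6 is a special case of 1. Under 3, it is the identity $\tilde f^{\,b+c}=\tilde f^{\,b}\tilde f^{\,c}$.

**(6 implies 5′)** Let $g$ be a monomial. The sum in (3.3) converges: for integer exponents because it runs over $b\ge\deg g$, and for real exponents by Lemma 3.4C. Condition 6 says that the two sides of (3.3) have the same coefficient of $D^{-c}$ for every $c$. So all monomials are expandable, and therefore so are all series.

**(5′ implies 4)** In (3.3) with $g=D^ce^{zD}$, each $\langle gP_b\rangle$ is a polynomial in $z$. Below any bound on $b$, only finitely many of these polynomials are nonzero. Otherwise some $z$ would avoid the roots of infinitely many of them, and the sum would diverge for that $z$. We may therefore compare coefficients of $z^k$, and we find that $D^{c+k}$ is expandable. Hence every series of degree $\ge0$ is expandable.

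Now divide. For $c\in G$, put
$$F_c=P_{-c}/P_0 .$$
This series has degree $c$, so it is expandable when $c\ge0$. For such $c$, equation (3.3) at $a=0$ reads
$$P_{-c}=\sum_b\langle F_cP_b\rangle\,P_{-b}.$$
The $P_{-b}$ have distinct degrees, so no nontrivial convergent combination of them vanishes. Hence $\langle F_cP_b\rangle=\delta_{bc}$. The case $c=0$ gives $\langle P_b\rangle=\delta_{b0}$, and (3.3) for general $a$ collapses to
$$F_cP_a=P_{a-c}.$$
Taking $a=c$ shows that $F_{-c}=1/F_c$, so this identity holds for negative $c$ too.

For integer exponents it follows that $F_c=F_1^{\,c}$. For real exponents, $F_c=f^c$ by Lemma 3.5C. This is condition 4.

**(Uniqueness)** The map $\Phi$ in (3.4) depends only on the sequence. Condition 2 forces $f^b=\Phi^{-1}(D^b)$, and condition 3 forces $\tilde f^{\,b}=\Phi(D^b)$. Condition 4 implies 2 with the same $f$. ∎

## 4 Explicit Formulas for Roman Graded Sequences

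Let $f=De^u$ be a delta series, and let a prime denote differentiation with respect to $D$. We state the formulas for $\alpha\ne(0)$. When $f\in\mathbf C[[D]]$, the operator $E_{(0)(1)}$ carries them to order $(0)$.

**Theorem 4.1** *(Transfer Formula). Exactly one graded sequence is associated with $f$. Its symbols are $P_a=Df'f^{-a-1}$, so that*
$$p_a^\alpha=f'\,D^{a+1}f^{-a-1}\lambda_a^\alpha .$$

*Proof:* The series $P_a=(1+Du')f^{-a}$ has degree $-a$, and (3.1) holds as it did for $Q_a$ in Lemma 3.5C. Clearly $f^bP_a=P_{a-b}$ and $\langle P_0\rangle=1$. For $a\ne0$, the series $P_a=-D(f^{-a})'/a$ has no constant term. So the sequence is basic for $f$, and hence associated with it. It is unique because $\Phi=S^{-1}$ determines every $\langle D^bP_a\rangle$. ∎

**Corollary 4.2** *(Expansion Theorem and Lagrange Inversion). For every $g\in\mathcal A$,*
$$g=\sum_a\langle gP_a\rangle f^a=\sum_a\bigl([D^{-1}]\,gf'f^{-a-1}\bigr)f^a .$$

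*Proof:* This is $g=S(\Phi(g))$. ∎

The *Roman shift* $\sigma$ sends $\lambda_a^\alpha$ to $\lambda_{a+1}^\alpha$ for $a\ne-1$, and sends $\lambda_{-1}^\alpha$ to zero.

**Corollary 4.3** *(Recurrence Formula). For $a\ne-1$, we have $p_{a+1}^\alpha=\sigma(f')^{-1}p_a^\alpha$.*

*Proof:* On symbols, $\sigma$ sends $D^{-a}$ to $(a+1)D^{-a-1}$, and hence $Dh$ to $-Dh'$. So it sends $P_a/f'=Df^{-a-1}$ to $(a+1)P_{a+1}$. Multiply by $\lfloor a\rceil!$. ∎

**Corollary 4.4D** *Every polynomial sequence $(p_n)_{n\geq 0}$ of binomial type is the order $(0)$ part of exactly one Roman graded sequence.*

*Proof:* For $k\ge0$, put $g_k=\sum_n(D^kp_n)(0)\,D^n/n!$, a series of degree $k$. Comparing coefficients of $x^jz^k$ in $p_n(x+z)=\sum_i\binom ni p_i(x)p_{n-i}(z)$ gives $g_{j+k}=g_jg_k$. Hence $g_k=g_1^k$.

A graded sequence extends $(p_n)$ exactly when $\langle D^kP_n\rangle=[D^n]g_k$ for all $n,k\ge0$. By condition 3, the one Roman graded sequence with this property is the conjugate sequence of $g_1$. ∎

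## 5 Examples

### 5.1 Lower Factorial

For the forward difference $f=e^D-1$, Theorem 4.1 gives $P_{-1}=De^D$ and $P_0=De^D/(e^D-1)$. Applied to $\log x$, these yield $1/(x+1)$ and the asymptotic series of the digamma function $\psi(x+1)$. The division in §3.4 thus recovers the forward difference as the quotient of $1/(x+1)$ by $\psi(x+1)$.

### 5.2C A Sequence of Binomial Type Which Is Not Roman

Let
$$p_a^\alpha=w(a)\,\lambda_a^\alpha,\qquad w(a)=2-\cos2\pi a .$$
This is the sequence of harmonic logarithms multiplied by a smooth positive factor, which affects none of the axioms for a graded sequence, here or in [5]. Its symbols are $P_a=w(a)D^{-a}$.

The number $\langle e^{zD}P_b\rangle$ is $z^b/b!$ when $b$ is a nonnegative integer, and zero otherwise. Since $w$ has period one, $P_{a-k}=D^kP_a$ for every integer $k$. Therefore
$$\sum_b\langle e^{zD}P_b\rangle P_{a-b}=\sum_{k\ge0}\frac{z^k}{k!}D^kP_a=e^{zD}P_a ,$$
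and condition 5 holds. However,
$$\langle DP_1\rangle=1,\qquad\text{whereas}\qquad\sum_s\langle D^{1/2}P_s\rangle\langle D^{1/2}P_{1-s}\rangle=w(1/2)^2=9 .$$
So condition 6 fails, and with it conditions 1 through 4.

The argument in [5] defines operators $Q^b$ sending $P_a$ to $P_{a-b}$, and checks that $Q^1$ commutes with the shifts $e^{zD}$. Shifts involve only integer powers of $D$, so this does not make the $Q^b$ commute with fractional derivatives. In the example, $Q^{1/2}$ multiplies $P_a$ by $D^{1/2}\,w(a-\tfrac12)/w(a)$, which depends on $a$. Condition 5′ supplies the missing fractional powers.
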